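\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Power Costs under a Stochastic Target Constraint]
{A Note on Power Costs under a Stochastic Target Constraint: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinsky, Gottesman and Gurel-Gurevich found the cheapest way, under power
costs, to reach a target which is binding only if a Brownian motion ends above
a given level. We give a short proof of their theorem which needs no existence
theory for backward stochastic differential equations (BSDEs) and no dynamic
programming. We solve the relevant ordinary differential equation (ODE) by
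shooting, and deduce the theorem from one It\^o identity. We also show that the
boundary conditions alone do not determine the solution of the ODE.
\end{abstract}

\subjclass[2010]{49J15, 60H30, 93E20}
\keywords{Optimal stochastic control, singular terminal condition, shooting method}
\maketitle

\section{Introduction and Main Results}\label{sec:1}
The purpose of this note is to simplify the proof of the main theorem in
\cite{DGG}. For other control problems with terminal constraints, and for the
singular equations behind them, see \cite{AJK,GHS,KP,P,SKP}.

Let $W$ be a standard one--dimensional Brownian motion and let
$(\mathcal F_t)_{t\geq 0}$ be its completed natural filtration. Fix $p>1$ and
put $q:=\frac{p}{p-1}$, so that $q-1=\frac{1}{p-1}$. A \emph{control} on $[0,T]$
is a progressively measurable process $u$ with $\int_0^T|u_t|dt<\infty$ a.s.
It steers the state $X^{x,u}_t:=x+\int_0^t u_sds$. Write $U(T,x,c)$ for the set
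of controls with $X^{x,u}_T\geq\mathbb I_{W_T>c}$ a.s. The problem is to find
\begin{equation}\label{control}
v(T,x,c):=\inf_{u\in U(T,x,c)}\mathbb E\left[\int_0^T|u_t|^pdt\right]
\end{equation}
and an \emph{optimal} control, that is, one which attains the infimum.

With $\Phi$ denoting the standard normal distribution function, set
$$g(y):=v\left(1,0,\Phi^{-1}(y)\right),\quad
h(y):=\frac{e^{-[\Phi^{-1}(y)]^2}}{4\pi},\quad
M^{T,c}_t:=\Phi\left(\frac{c-W_t}{\sqrt{T-t}}\right)$$
for $y\in(0,1)$ and $t\in[0,T)$. The BSDE associated with (\ref{control}) is
\begin{equation}\label{BSDE}
dY_t=(p-1)Y_t^qdt+Z_tdW_t,\quad t\in[0,T),
\end{equation}
with terminal value $\infty\mathbb I_{W_T>c}$. Here $Y$ is non negative,
continuous and adapted, and $Z$ is progressively measurable with
$\int_0^tZ_s^2ds<\infty$ a.s. for $t<T$. A pair which satisfies (\ref{BSDE}) is a
\emph{supersolution} if $\lim_{t\to T}Y_t=\infty$ a.s. on $\{W_T>c\}$. It is a
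\emph{solution} if, in addition, $\lim_{t\to T}Y_t=0$ a.s. on $\{W_T\leq c\}$.

The following result is due to Dolinsky, Gottesman and Gurel-Gurevich
\cite{DGG}. Its new proof occupies Section \ref{sec:2}.

\begin{theorem}\label{thm}
${}$\\
(I) The function $g$ is positive and non increasing, and it satisfies
\begin{equation}\label{ode}
h(y)g''(y)+(p-1)\left(g(y)-g^q(y)\right)=0,\quad y\in(0,1),
\end{equation}
\begin{equation}\label{boundary}
\lim_{y\to0}g(y)=1,\qquad \lim_{y\to1}g(y)=0.
\end{equation}
Any other solution $\hat g:(0,1)\to[0,\infty)$ of (\ref{ode}) with
$\lim_{y\to0}\hat g(y)>0$ is strictly larger than $g$ at every point of $(0,1)$.\\
(II) For $(T,x,c)\in(0,\infty)\times[0,1]\times\mathbb R$ we have
$v(T,x,c)=\frac{(1-x)^p}{T^{p-1}}g(M^{T,c}_0)$, and the unique optimal control is
$$\hat u_t=(1-x)\frac{g^{q-1}(M^{T,c}_t)}{T-t}
\exp\left(-\int_0^t\frac{g^{q-1}(M^{T,c}_s)}{T-s}ds\right),\quad t\in[0,T).$$
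In feedback form,
$\frac{d}{dt}X^{x,\hat u}_t=g^{q-1}(M^{T,c}_t)\frac{1-X^{x,\hat u}_t}{T-t}$.\\
(III) For $T>0$ and $c\in\mathbb R$, the processes
\begin{equation}\label{YZ}
Y_t:=\frac{g(M^{T,c}_t)}{(T-t)^{p-1}},\quad
Z_t:=-\frac{g'(M^{T,c}_t)e^{-\frac{(c-W_t)^2}{2(T-t)}}}{\sqrt{2\pi(T-t)^{2p-1}}},
\quad t\in[0,T),
\end{equation}
form a solution of (\ref{BSDE}) with terminal value $\infty\mathbb I_{W_T>c}$.
This solution is minimal: every supersolution $(\tilde Y,\tilde Z)$ satisfies
$\tilde Y_t\geq Y_t$ a.s. for all $t\in[0,T)$.
\end{theorem}

\begin{remark}
The only earlier proof known to us is the one in \cite{DGG}, which starts from
the value function. It reduces the problem to monotone controls, rescales, and
proves that $g$ is concave by a dynamic programming argument. It then uses a
theorem of Kruse and Popier \cite{KP} to identify the value with a minimal
supersolution, and a theorem of Popier \cite{P} to obtain the limit at $T$.
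Finally, the smoothness of $g$ and the ODE are extracted from a Doob--Meyer
decomposition. We start from the ODE, and need none of these steps. What replaces
the two cited theorems is the exponential bound in Lemma \ref{lem.ode}, which
comes from the second derivative test.

Several ingredients are borrowed. The argument for Lemma \ref{lem.ver}(b) is
that of Ankirchner, Jeanblanc and Kruse \cite[Section 3.2]{AJK}. Graewe, Horst
and S\'er\'e \cite{GHS} shift time in order to move a terminal singularity out of
the way; in Lemma \ref{lem.ver}(a) we shift both the horizon and the level.
Sezer, Kruse and Popier \cite{SKP} treat other singular terminal values by first
constructing a classical solution, in their case of a parabolic equation.
Shooting for self--similar profiles of the heat equation with absorption appears
in Brezis, Peletier and Terman \cite{BPT}. The convexity argument for uniqueness
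in (II), and the third step of the proof of the theorem, follow \cite{DGG}.
\end{remark}

\begin{remark}
Statement (III) also holds with the definition of a supersolution in \cite{KP},
which differs from ours in two ways. First, it requires moments on $[0,t]$ for
$t<T$. The pair (\ref{YZ}) has them, because $Y$, and hence by (\ref{BSDE}) also
$\int ZdW$, is bounded on $[0,t]$. Second, it allows $\tilde Y$ to be negative
(the power is then read as $y|y|^{q-1}$), provided that
$\sup_{t<T}\tilde Y_t^-\in L^2$ and $\liminf_{t\to T}\tilde Y_t\geq0$. In that case
Tanaka's formula shows that $\tilde Y^-$ is a dominated local submartingale
which tends to $0$, and so $\tilde Y^-=0$.
\end{remark}

\begin{remark}
It is asked in \cite{DGG} whether $g$ is the only positive, non increasing
solution of (\ref{ode})--(\ref{boundary}). In Section \ref{sec:3}, which is not
needed for Theorem \ref{thm}, we show that it is not.
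\end{remark}

\section{Proof of the Main Results}\label{sec:2}
Since $2h(\Phi(z))=\Phi'(z)^2$ and $\Phi''(z)=-z\Phi'(z)$, a function
$\psi\geq0$ solves (\ref{ode}) if and only if $G:=\psi\circ\Phi$ solves
\begin{equation}\label{odez}
G''(z)+zG'(z)+2(p-1)\left(G(z)-G^q(z)\right)=0.
\end{equation}
We first construct the function which will turn out to be $g$.

\begin{lemma}\label{lem.ode}
The ODE (\ref{ode}) has a non increasing solution $\gamma$ such that
\begin{equation}\label{bounds}
1-y\leq\gamma(y)\leq1\quad\mbox{and}\quad\gamma(\Phi(z))\leq e^{2p-1-z},
\qquad y\in(0,1),\ z\in\mathbb R.
\end{equation}
\end{lemma}
\begin{proof}
Let $F(r):=(p-1)(r-r^q)$ for $r\in[0,1]$, and $F(r):=0$ otherwise. This function
is Lipschitz and non negative, and $1/h$ is continuous and positive. Hence every
initial value problem for
\begin{equation}\label{trunc}
h\psi''+F(\psi)=0
\end{equation}
has a unique solution on all of $(0,1)$, which is concave and depends
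continuously on the initial data.

For $n\in\mathbb N$ put $a_n:=\Phi(-n)$ and $b_n:=\Phi(n)$. Solve (\ref{trunc})
with $\psi(a_n)=1$ and $\psi'(a_n)=-\lambda$. If $\lambda=0$ then $\psi\equiv1$,
while for large $\lambda$ concavity gives $\psi(b_n)<0$. So some $\lambda>0$
yields a solution $\gamma_n$ with $\gamma_n(b_n)=0$. By concavity, $\gamma_n$ is
non increasing on $[a_n,b_n]$ and
\begin{equation}\label{chord}
\frac{b_n-y}{b_n-a_n}\leq\gamma_n(y)\leq1,\quad y\in[a_n,b_n].
\end{equation}
In particular, $G:=\gamma_n\circ\Phi$ solves (\ref{odez}) on $[-n,n]$.

Let $z_0$ maximize $e^zG(z)$ over $[-n,n]$. Then $G(z_0)>0$, and so $z_0<n$.
If $z_0>-n$, then $G'(z_0)=-G(z_0)$ and $G''(z_0)\leq G(z_0)$, and (\ref{odez})
gives
$$0\leq\left(1-z_0+2(p-1)\right)G(z_0).$$
Thus $z_0\leq2p-1$, which is also true if $z_0=-n$. As $G\leq1$, we obtain
\begin{equation}\label{decay}
e^z\gamma_n(\Phi(z))\leq e^{2p-1},\quad z\in[-n,n].
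\end{equation}

Finally, $0\leq\gamma_n(\frac12)\leq1$, and concavity gives
$-(b_1-\frac12)^{-1}\leq\gamma_n'(\frac12)\leq0$. Along a subsequence these
initial data converge, and so $\gamma_n$ converges pointwise to a solution
$\gamma$ of (\ref{trunc}). The limit is non increasing, and it satisfies
(\ref{bounds}) by (\ref{chord})--(\ref{decay}). Its values lie in $[0,1]$, and
therefore it solves (\ref{ode}).
\end{proof}

For any solution $\psi\geq0$ of (\ref{ode}), let $(Y^{\psi,T,c},Z^{\psi,T,c})$ be
the pair (\ref{YZ}) with $\psi$ in place of $g$. With $G:=\psi\circ\Phi$ and
$z_t:=\frac{c-W_t}{\sqrt{T-t}}$, It\^o's formula reads
$$dY^{\psi,T,c}_t
=\frac{(p-1)G(z_t)+\frac12z_tG'(z_t)+\frac12G''(z_t)}{(T-t)^p}dt
-\frac{G'(z_t)}{(T-t)^{p-\frac12}}dW_t.$$
By (\ref{odez}) the first numerator equals $(p-1)G^q(z_t)$. Since $(p-1)q=p$,
\begin{equation}\label{ito}
(Y^{\psi,T,c},Z^{\psi,T,c})\ \mbox{ satisfies (\ref{BSDE}) on }[0,T).
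\end{equation}

Next, we bound the remaining cost of a control from both sides.

\begin{lemma}\label{lem.ver}
Let $(T,x,c)\in(0,\infty)\times[0,1]\times\mathbb R$. For a control $u$ put
$$R^u_t:=\left(1-x-\int_0^t|u_s|ds\right)^+,\qquad
J_t(u):=\mathbb E\left[\int_t^T|u_s|^pds\,\Big|\,\mathcal F_t\right].$$
(a) If $u\in U(T,x,c)$, then $J_t(u)\geq Y^{\gamma,T,c}_t(R^u_t)^p$ a.s. for all
$t<T$.\\
(b) If $(\tilde Y,\tilde Z)$ is a supersolution, then
\begin{equation}\label{feedback}
\tilde u_t:=(1-x)\tilde Y_t^{q-1}\exp\left(-\int_0^t\tilde Y_s^{q-1}ds\right),
\quad t\in[0,T),
\end{equation}
belongs to $U(T,x,c)$, and $J_t(\tilde u)\leq\tilde Y_t(R^{\tilde u}_t)^p$ a.s.
for all $t<T$.
\end{lemma}
\begin{proof}
Let $(Y,Z)$ be any pair which satisfies (\ref{BSDE}), let $u$ be any control, and
write $R:=R^u\in[0,1]$. The map $r\mapsto(r^+)^p$ is $C^1$, so the product rule
gives
\begin{equation}\label{key}
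d(Y_tR_t^p)+|u_t|^pdt
=\left[|u_t|^p-p|u_t|Y_tR_t^{p-1}+(p-1)Y_t^qR_t^p\right]dt+R_t^pZ_tdW_t.
\end{equation}
By Young's inequality the bracket is non negative, and it vanishes when
$|u_t|=Y_t^{q-1}R_t$.

(a) We postpone the horizon and raise the level. Let $(Y^n,Z^n)$ be the pair in
(\ref{ito}) with parameters $(\gamma,\,T+n^{-4},\,c+n^{-1})$. On the closed
interval $[0,T]$ it satisfies (\ref{BSDE}), and $0\leq Y^n\leq n^{4(p-1)}$.
Hence $\int Z^ndW$ is bounded on $[0,T]$, so that
$\mathbb E[\int_0^T(Z^n_s)^2ds]<\infty$ and $\int R^pZ^ndW$ is a martingale.
Integrating (\ref{key}) for $(Y^n,Z^n)$ over $[t,T]$, we get
$$Y^n_tR_t^p\leq J_t(u)+\mathbb E\left[Y^n_TR_T^p\,|\,\mathcal F_t\right].$$
On $\{W_T>c\}$ the constraint forces $R_T=0$. On $\{W_T\leq c\}$, by
(\ref{bounds}),
$$Y^n_T=n^{4(p-1)}\gamma\left(\Phi\left(n+n^2(c-W_T)\right)\right)
\leq n^{4(p-1)}e^{2p-1-n}.$$
So $Y^n_TR_T^p\to0$ uniformly as $n\to\infty$. Since $\gamma$ is continuous,
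$Y^n_t\to Y^{\gamma,T,c}_t$, and (a) follows.

(b) The process $\tilde u$ is non negative, and for $t<T$
\begin{equation}\label{R}
R_t:=R^{\tilde u}_t=1-X^{x,\tilde u}_t
=(1-x)\exp\left(-\int_0^t\tilde Y_s^{q-1}ds\right).
\end{equation}
Thus $\int_0^T\tilde u_sds\leq1-x$ and $\tilde u=\tilde Y^{q-1}R$. By (\ref{key}),
$$N_t:=\tilde Y_tR_t^p+\int_0^t\tilde u_s^pds,\quad t\in[0,T),$$
is a non negative local martingale. Hence it is a supermartingale, and it has a
finite limit a.s. as $t\to T$. On $\{W_T>c\}$ we have $\tilde Y_t\to\infty$, so
$R_t\to0$, that is, $X^{x,\tilde u}_T=1$. Elsewhere $X^{x,\tilde u}_T\geq x\geq0$.
This shows that $\tilde u\in U(T,x,c)$. For $t<t'<T$ the supermartingale property
gives $\mathbb E[\int_t^{t'}\tilde u_s^pds\,|\,\mathcal F_t]\leq\tilde Y_tR_t^p$.
Let $t'\uparrow T$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
${}$\\
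\textbf{First step: The identity $g=\gamma$ and statement (II).}\\
Write $(Y,Z):=(Y^{\gamma,T,c},Z^{\gamma,T,c})$. By (\ref{bounds}),
$$\frac{1-M^{T,c}_t}{(T-t)^{p-1}}\leq Y_t\leq
\frac{1}{(T-t)^{p-1}}\exp\left(2p-1-\frac{c-W_t}{\sqrt{T-t}}\right).$$
As $t\to T$, the left side tends to $\infty$ on $\{W_T>c\}$ and the right side
tends to $0$ on $\{W_T<c\}$. Together with (\ref{ito}) and $\mathbb P(W_T=c)=0$,
this shows that $(Y,Z)$ is a solution.

Apply both parts of Lemma \ref{lem.ver} with $t=0$ and $\tilde Y=Y$. They show
that the control (\ref{feedback}) is optimal and that
$$v(T,x,c)=(1-x)^pY_0=\frac{(1-x)^p}{T^{p-1}}\gamma(M^{T,c}_0).$$
Taking $T=1$ and $x=0$ gives $g=\gamma$. Hence
$Y_t^{q-1}=g^{q-1}(M^{T,c}_t)/(T-t)$, the control (\ref{feedback}) is $\hat u$,
and (\ref{R}) gives its feedback form. It is the only optimal control, up to
$dt\otimes\mathbb P$--null sets, because $U(T,x,c)$ is convex, the value is
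finite and $|\cdot|^p$ is strictly convex.

\medskip\noindent
\textbf{Second step: Statement (III).}\\
Only minimality is left. Given a supersolution $(\tilde Y,\tilde Z)$, take $x=0$
and let $\tilde u$ be the control (\ref{feedback}). By Lemma \ref{lem.ver}, for
$t<T$,
$$Y_t(R^{\tilde u}_t)^p\leq J_t(\tilde u)\leq\tilde Y_t(R^{\tilde u}_t)^p
\quad\mbox{a.s.}$$
Since $R^{\tilde u}_t>0$ by (\ref{R}), we get $Y_t\leq\tilde Y_t$ a.s.

\medskip\noindent
\textbf{Third step: Statement (I).}\\
As $g=\gamma$, Lemma \ref{lem.ode} gives everything except minimality. Let
$\hat g\geq0$ solve (\ref{ode}), with $\lim_{y\to0}\hat g(y)>0$, and let
$c\in\mathbb R$. On $\{W_1>c\}$ we have $M^{1,c}_t\to0$ as $t\to1$, so by
(\ref{ito}) the pair $(Y^{\hat g,1,c},Z^{\hat g,1,c})$ is a supersolution. The
second step with $T=1$ and $t=0$ gives $\hat g(\Phi(c))\geq g(\Phi(c))$. Thus
$\hat g\geq g$ on $(0,1)$. If equality holds at some $y_0$, then also
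$\hat g'(y_0)=g'(y_0)$. Since $r\mapsto r-r^q$ is locally Lipschitz on
$[0,\infty)$, uniqueness for the initial value problem then gives $\hat g=g$.
\end{proof}

\section{The Uniqueness Question}\label{sec:3}
The same shooting argument shows that minimality cannot be dropped from the
characterization of $g$. This parallels the coexistence of slowly and rapidly
decaying radial profiles in \cite{BPT}. Note that $g(\frac12)<1$. Indeed,
otherwise $\frac12$ would be a maximum point of $g$, so $g'(\frac12)=0$ and
$g\equiv1$.

\begin{proposition}
For every $\theta\in(g(\frac12),1)$, the problem (\ref{ode})--(\ref{boundary})
has a positive, non increasing solution $\hat g$ with $\hat g(\frac12)=\theta$.
\end{proposition}
\begin{proof}
In the proof of Lemma \ref{lem.ode}, choose $\lambda>0$ so that
$\gamma_n(\frac12)=\theta$, instead of $\gamma_n(b_n)=0$. By concavity,
$\gamma_n$ is non increasing on $[a_n,1)$, it satisfies
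$1-2y\leq\gamma_n(y)\leq1$ on $[a_n,\frac12]$, and
$-4\leq\gamma_n'(\frac14)\leq0$ (note that $a_n<\frac14$). So a subsequence
converges to a non increasing solution $\hat g\leq1$ of (\ref{trunc}) with
$\lim_{y\to0}\hat g(y)=1$ and $\hat g(\frac12)=\theta$.

Suppose that $\hat g(y_1)\leq0$ for some $y_1\in(\frac12,1)$. The ratio
$\hat g/g$ tends to $1$ at $0$ and exceeds $1$ at $\frac12$, so it attains a
maximum $\rho>1$ in $(0,y_1)$. At the maximum point $\hat g-\rho g$ vanishes and
has a local maximum, and therefore at this point
$$0\geq h(\hat g''-\rho g'')=\rho F(g)-F(\rho g)=(p-1)(\rho^q-\rho)g^q>0.$$
This contradiction shows that $\hat g>0$. In particular, $\hat g$ solves
(\ref{ode}).

Suppose that $\lim_{y\to1}\hat g(y)>0$. As $\hat g\leq\theta<1$ on $[\frac12,1)$,
there is $\kappa>0$ with $F(\hat g)\geq\kappa$ on this interval. Taylor's formula
and $\hat g'(\frac12)\leq0$ give
$$0<\hat g(b)\leq\theta-\kappa\int_{1/2}^b\frac{b-y}{h(y)}dy,
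\quad b\in(\tfrac12,1).$$
As $b\uparrow1$ the integral increases to
$$\int_{1/2}^1\frac{1-y}{h(y)}dy=2\int_0^\infty\frac{1-\Phi(z)}{\Phi'(z)}dz,$$
which is infinite because the last integrand is asymptotic to $1/z$. This is
again a contradiction, and so $\lim_{y\to1}\hat g(y)=0$.
\end{proof}

\end{document}
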